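# A short proof of the functional non-central limit theorem for multiple-stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Owada and Wang proved a functional limit theorem for heavy-tailed multiple stochastic integrals driven by an infinite measure preserving map. The limit is built from the local times of all $p$-fold intersections of independent stable regenerative sets. Their proof computes all mixed moments of these local times by random covering, and then matches them on the dynamical side. We show that no joint law needs to be computed. Each local time is forced by its marginal law and an inclusion of supports. This gives a short proof of the full theorem, and it removes a hypothesis on the small jumps.

## 1. The theorem

Fix $p\in\mathbb N$, $\beta\in(1-1/p,1)$ and $\alpha\in(0,2)$. Put $\beta_q=1-q(1-\beta)$ for $q\in\{1,p\}$. Lebesgue measure is denoted by $\operatorname{Leb}$.

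**The dynamics.** Let $T$ preserve an infinite, $\sigma$-finite, atomless measure $\mu$ on $(E,\mathcal E)$. It acts coordinatewise on $(E^q,\mu^q)$. On each of these spaces, $\widehat T$ is the transfer operator, defined by $\int (\widehat Tg)\,h=\int g\cdot h\circ T$.

Let $A\in\mathcal E$ satisfy $0<\mu(A)<\infty$ and carry a Polish topology with Borel $\sigma$-field $\mathcal E\cap A$. Call a measurable function on $A^q$ *admissible* if it is bounded and $\mu^q$-a.e. continuous, and extend it by zero to $E^q$. Assume that for some positive sequence $b_n$, regularly varying with index $1-\beta$,

$$b_n\widehat T^ng\to\mu(g)\quad\text{in }L^\infty(A),\qquad\text{for every admissible } g \text{ on }A. \tag{U}$$

Put $B_n=\bigcup_{k=1}^nT^{-k}A$ and $w_n=\mu(B_n)$.

**Multiple integrals.** Let $\rho$ be a symmetric Lévy measure. Let $M$ be the independently scattered random measure with
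$$\mathbb Ee^{i\theta M(B)}=\exp\Big(-\mu(B)\int(1-\cos\theta y)\,\rho(dy)\Big).$$
Write $\rho^\leftarrow(y)=\inf\{x>0:\rho(x,\infty)\le y/2\}$.

As in [5], off-diagonal multiple integrals are defined by the LePage series [16, 18]. Let $0<\mu(B)<\infty$. Jointly in law over symmetric functions $h$ vanishing off $B^p$,

$$\int' h\,dM^{p}=p!\sum_{I\subset\mathbb N,\ |I|=p}\Big(\prod_{i\in I}\varepsilon_i\,\rho^\leftarrow(\Gamma_i/\mu(B))\Big)h(U_I). \tag{1}$$

Here the $\varepsilon_i$ are i.i.d. symmetric signs, the $\Gamma_i$ are the arrival times of a unit Poisson process, and the $U_i$ are i.i.d. with law $\mu(\cdot\cap B)/\mu(B)$. The three sequences are independent, and $U_I=(U_i)_{i\in I}$. The series converges a.s. and unconditionally if and only if the squares of its terms are a.s. summable. A non-symmetric integrand is first symmetrized.

**The limit.** For closed $F\subset[0,\infty)$, Kingman's functional is

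$$L_t(F)=\limsup_{n\to\infty}\ \Gamma(2-\beta_p)\,n^{1-\beta_p}\operatorname{Leb}\Big((F\cap[0,t])+\big[-\tfrac1{2n},\tfrac1{2n}\big]\Big).$$

It is measurable in $F$ by Fubini's theorem and nondecreasing in $t$. Adding finitely many points to $F$ does not change it.

Let $P_\beta$ be the law of the closed range of a $\beta$-stable subordinator. The process $Z_{\alpha,\beta,p}(t)$ is the $p$-fold integral of $L_t(\bigcap_{i=1}^p(R_i+v_i))$ against the symmetric $\alpha$-stable random measure with control measure $P_\beta(dR)\,(1-\beta)v^{-\beta}dv$. For $t\le1$ only shifts $v_i\le1$ contribute, so (1) becomes

$$Z_{\alpha,\beta,p}(t)=p!\,C_\alpha^{p/\alpha}\sum_{|I|=p}\Big(\prod_{i\in I}\varepsilon_i\Gamma_i^{-1/\alpha}\Big)\Lambda_I(t),\qquad \Lambda_I(t)=L_t\Big(\bigcap_{i\in I}(R_i+V_i)\Big). \tag{2}$$

Here $C_\alpha=(\int_0^\infty y^{-\alpha}\sin y\,dy)^{-1}$. The $R_i$ have law $P_\beta$, and $\mathbb P(V_i\le v)=v^{1-\beta}$ on $[0,1]$. They are independent of each other and of $(\varepsilon_i)$ and $(\Gamma_i)$.

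**Theorem.** *Assume (U), and assume that $\rho(x,\infty)$ is regularly varying at infinity with index $-\alpha$. Let $f$ be admissible on $A^p$. Then $X_k=\int' f\circ T^k\,dM^p$ is a well-defined stationary sequence, the process (2) is well defined and has a continuous version, and*

$$\Big(\frac1{c_n}\sum_{k=1}^{\lfloor nt\rfloor}X_k\Big)_{t\in[0,1]}\Rightarrow\Gamma(\beta_p)\,C_\alpha^{-p/\alpha}\,\mu^p(f)\,\big(Z_{\alpha,\beta,p}(t)\big)_{t\in[0,1]}$$

*in $D[0,1]$ with the uniform metric. The normalization $c_n=n\,(\rho^\leftarrow(1/w_n)/b_n)^p$ is regularly varying with index $\beta_p+(1-\beta_p)/\alpha$.*

## 2. Previous work and what is new

This is Theorem 4.1 of Bai, Owada and Wang [5]. They also assume that $T$ is conservative and ergodic, and that $\rho(x,\infty)=O(x^{-\alpha_0})$ as $x\downarrow0$ for some $\alpha_0<2$. We do not use these assumptions. The case $p=1$, under a weaker condition than (U), is due to Owada and Samorodnitsky [15]. Bai [2, 4] treated Gaussian and finite-variance random measures.

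To my knowledge, the proof in [5] is the only previous one for $p\ge2$. Its main difficulty is the joint law of the $\Lambda_I$ for overlapping sets $I$. It builds a second family of local times by Poisson random covering, and identifies them with Kingman's through Maisonneuve's uniqueness theorem. It then computes all their mixed moments and matches these with the dynamical mixed moments. The later study of these local times in [3] also uses random covering.

The new ingredient here is **Lemma 2**: a random measure that has the right marginal law and is carried by the intersection must be the local time of the intersection. The marginal law comes from the classical Darling–Kac computation (§4). The inclusion of supports comes from one conditional expectation (§5).

The proof therefore needs no random covering, no mixed moments and no uniqueness theorem for additive functionals. It also uses no theorem about intersections of regenerative sets. Two other steps become shorter:

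- Weak convergence of product measures replaces the approximation scheme for $f$.
- Conditioning on $(\Gamma_i)$ lets one orthogonality identity give both truncation and tightness.

**Credit.** Truncating the series (1) is the strategy of [5]. The moment method in §4 goes back to Darling and Kac [10]; see also [1, 8]. Bai [2] passed a related mixing condition to product systems. The principle that an inclusion upgrades marginal convergence to joint convergence appears, for random closed sets, in Samorodnitsky and Wang [17, Theorem 2.1]. Multiplying potential densities to study intersections goes back to Hawkes [11]; see also [6].

No lemma of [5] is used. Apart from the definition (1), we quote only textbook tools: the theorems of Karamata and Potter [9], optional sampling, and basic weak convergence theory [7, 12].

## 3. The support determines the local time

Let $q\in\{1,p\}$ and $\gamma=\beta_q$. Put
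$$u_\gamma(x)=x^{\gamma-1}1_{\{x>0\}},\qquad \kappa_\gamma=\Gamma(\gamma)\Gamma(2-\gamma),\qquad\kappa=\kappa_\beta.$$
Let $\sigma$ be the subordinator with $\mathbb Ee^{-\lambda\sigma_v}=e^{-v\lambda^\gamma}$. Comparing Laplace transforms gives

$$\Gamma(\gamma)\int_0^\infty\mathbb P(\sigma_v\in dx)\,dv=u_\gamma(x)\,dx. \tag{3}$$

The function $\theta\mapsto\log(\Gamma(1-\theta)\Gamma(1+\theta))$ is convex and vanishes at $0$, so $\kappa^q\le\kappa_\gamma$. We may therefore take $W$, independent of $\sigma$, with
$$\mathbb P(W\le x)=\kappa^q\kappa_\gamma^{-1}x^{1-\gamma},\qquad 0\le x\le1,$$
and with any remaining mass at $2$. The beta integral gives

$$\mathbb E\,u_\gamma(x-W)=\kappa^q,\qquad 0<x\le1. \tag{4}$$

Set $Y=W+\sigma$, and define a random measure on $[0,1]$ by
$$\eta_q(B)=\Gamma(\gamma)\operatorname{Leb}\{v\ge0:Y_v\in B\}.$$
By (3) and (4), its mean measure is $\kappa^q\,dx$. Since $Y$ is strictly increasing and right-continuous, $\eta_q$ is atomless and its support agrees on $[0,1)$ with the closed range of $Y$. For $q=1$, this range has the law of $R_1+V_1$.

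We first recall Kingman's description of local time [14], with its proof.

**Lemma 1.** *Almost surely, $\eta_p[0,t]=\Gamma(\beta_p)L_t(\operatorname{supp}\eta_p)$ for all $t\in[0,1]$.*

*Proof.* Let $\gamma=\beta_p$, and let $K$ be the closed range of $Y$. Fix $v>0$, and let $N(y)$ count the jumps of $\sigma$ on $[0,v]$ that exceed $y$. By the Poisson law of large numbers, $N(y)\sim vy^{-\gamma}/\Gamma(1-\gamma)$ a.s. as $y\downarrow0$.

The set $K\cap[0,Y_v]$ is Lebesgue null, and its gaps are the jump intervals. Its $\frac1{2n}$-neighbourhood therefore has measure
$$\frac1n+\int_0^{1/n}N(y)\,dy\sim\frac{v\,n^{\gamma-1}}{\Gamma(2-\gamma)}.$$
So a.s. $L_{Y_v}(K)=v$ for all rational $v>0$. By monotonicity, $L_t(K)=\operatorname{Leb}\{v:Y_v\le t\}$ for all $t$. ∎

**Lemma 2.** *Let $\zeta_1,\dots,\zeta_p$ be independent copies of $\eta_1$, and let $F=\bigcap_i\operatorname{supp}\zeta_i$. Let $\xi$ be a random measure on the same probability space, with the law of $\eta_p$ and with $\operatorname{supp}\xi\subset F$ a.s. Then a.s.*
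$$\xi[0,t]=\Gamma(\beta_p)L_t(F)\qquad\text{for all }t\in[0,1].$$

*Proof.* Put $\gamma=\beta_p$. For $s\in[0,1)$ and a closed set $K$, let $d_s(K)=1\wedge\inf(K\cap(s,\infty))$. We claim that

$$\mathbb E\,(1-d_s(F))^\gamma\ \le\ \gamma\kappa^p(1-s)\ =\ \mathbb E\,(1-d_s(\operatorname{supp}\xi))^\gamma. \tag{5}$$

The inclusion of supports gives $d_s(F)\le d_s(\operatorname{supp}\xi)$. So (5) forces these to be equal a.s. for all rational $s$. The closed sets $F$ and $\operatorname{supp}\xi$ then agree on $(0,1)$, and Lemma 1 finishes the proof.

*The equality in (5).* Apply the strong Markov property at the first passage of $Y$ above $s$, followed by (3):
$$\kappa^p(1-s)=\mathbb E\,\eta_p(s,1]=\mathbb E\int_0^{1-d_s(\operatorname{supp}\eta_p)}y^{\gamma-1}dy.$$

*The inequality in (5).* This concerns only the law of $F$. We may thus assume that the $\zeta_i$ come from independent copies $Y^i$ of the process $Y$ with $q=1$. Let $D_i(a)$ be the position of $Y^i$ at its first passage above $a$. It is the infimum of the part of the closed range of $Y^i$ lying in $(a,\infty)$.

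Fix $x\in(s,1)$. Convolving (3) with the law of $\sigma_t$ replaces $\int_0^\infty$ by $\int_t^\infty$. Hence $\mathbb Eu_\beta(y-\sigma_t)\le u_\beta(y)$ for a.e. $y$. Since $Y^i_v$ has a density, $v\mapsto u_\beta(x-Y^i_v)$ is a nonnegative supermartingale. It is right-continuous, and its initial mean is $\kappa$ by (4). By optional sampling and independence,
$$H_a=\prod_{i=1}^pu_\beta(x-D_i(a))$$
is a supermartingale in $a$ for the filtration of $(D_1,\dots,D_p)$, and $\mathbb EH_a\le\kappa^p$.

Take a grid $s,s+\delta,\dots,1$. Let $\tau$ be the first grid point $a$ with $\max_iD_i(a)\le a+\delta$, or $1$ if there is none. This is a stopping time. If $y\in F\cap(s,1]$, then the grid point $a$ with $a<y\le a+\delta$ qualifies. Hence $\tau\le d_s(F)$.

On $\{x>\tau+\delta\}$ we have $0<x-D_i(\tau)\le x-\tau$ for every $i$. Since $p(\beta-1)=\gamma-1$,
$$\mathbb E\big[(x-\tau)^{\gamma-1};\ x>\tau+\delta\big]\le\mathbb EH_\tau\le\kappa^p.$$
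The time $\tau$ does not depend on $x$. Integrating over $x\in(s,1)$ gives
$$\mathbb E(1-d_s(F))^\gamma\le\mathbb E(1-\tau)^\gamma\le\gamma\kappa^p(1-s)+\delta^\gamma.$$
Let $\delta\downarrow0$. ∎

## 4. One tuple of orbits

We use the standard relation [13, Proposition 3.1]

$$b_n\sim\kappa\,w_n. \tag{6}$$

It follows from (U) alone. Put $A_j=A\setminus B_j$, with $B_0=\emptyset$. Splitting at the last visit to $A$ gives
$$w_n=\sum_{j<n}\mu(A_j),\qquad \mu(A)=\sum_{k=0}^n\int_{A_{n-k}}\widehat T^k1_A\,d\mu.$$
Let $z=1-1/x$ with $x\to\infty$. By (U), $\sum_kz^k\widehat T^k1_A\sim\mu(A)\Gamma(\beta)x/b_{\lfloor x\rfloor}$ uniformly a.e. on $A$. Taking generating functions in the second identity gives $\sum_jz^j\mu(A_j)\sim b_{\lfloor x\rfloor}/\Gamma(\beta)$. Karamata's Tauberian theorem now gives (6).

**Lemma 3.** *If $g$ is admissible on $A^q$, then $b_n^q\widehat T^ng\to\mu^q(g)$ in $L^\infty(A^q)$.*

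*Proof.* Take any sequence of measurable rectangles $Q_n=Q_{n,1}\times\dots\times Q_{n,q}\subset A^q$ of positive measure. By (U), for each $j$ the finite measures on $A$ given by
$$m_{n,j}(B)=\frac{b_n\,\mu(B\cap T^{-n}Q_{n,j})}{\mu(Q_{n,j})}$$
converge weakly to $\mu|_A$. Their product therefore converges weakly to $\mu^q|_{A^q}$.

The average of $b_n^q\widehat T^ng$ over $Q_n$ equals $(m_{n,1}\otimes\dots\otimes m_{n,q})(g)$. This tends to $\mu^q(g)$ because $g$ is admissible. As the $Q_n$ were arbitrary, the averages converge uniformly over rectangles. Finally, an integrable function whose averages over all rectangles lie in a closed interval takes its values in that interval a.e., by the monotone class theorem. ∎

Let $(U_{n,i})_{i\ge1}$ be i.i.d. with law $\mu(\cdot\cap B_n)/w_n$. For $|I|=q$ and admissible $g$ on $A^q$, define
$$\xi^g_{n,I}=\frac{b_n^q}{n}\sum_{k=1}^ng(T^kU_{n,I})\,\delta_{k/n}.$$
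We give the finite positive measures on $[0,1]$ the weak topology.

**Lemma 4.** *Let $q\in\{1,p\}$, $\gamma=\beta_q$ and $|I|=q$. Let $g\ge0$ be admissible with $\mu^q(g)=1$. Then $\xi^g_{n,I}\Rightarrow\eta_q$. Moreover, for multiples $s<t$ of $1/n$ in $[0,1]$,*

$$\mathbb E\big[\xi^g_{n,I}(s,t]^2\big]\le C(t-s)^{1+\gamma/2}, \tag{7}$$

*where $C$ does not depend on $n,s,t$.*

*Proof.* Let $\pi_k^+$ and $\pi_k^-$ be the essential supremum and infimum of $\widehat T^kg$ on $A^q$, except that we set $\pi_0^-=0$. They lie in $[0,\|g\|_\infty]$, and $\pi_k^\pm\sim b_k^{-q}$ by Lemma 3.

For bounded $h\ge0$ vanishing off $A^q$, the integral $\mu^q(g\cdot h\circ T^k)$ lies between $\pi_k^-\mu^q(h)$ and $\pi_k^+\mu^q(h)$. Also, $g\circ T^k$ vanishes off $B_n^q$ for $1\le k\le n$. Iterating and using invariance, we get for $1\le k_1\le\dots\le k_r\le n$

$$w_n^{-q}\prod_{j=2}^r\pi^-_{k_j-k_{j-1}}\le\mathbb E\prod_{j=1}^rg(T^{k_j}U_{n,I})\le w_n^{-q}\prod_{j=2}^r\pi^+_{k_j-k_{j-1}}. \tag{8}$$

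By (6) and Karamata's theorem, weakly on $[0,1]$,
$$\lambda_n:=\frac{b_n^q}{nw_n^q}\sum_{k=1}^n\delta_{k/n}\to\kappa^q\,dy,\qquad \nu_n^\pm:=\frac{b_n^q}n\sum_{k=0}^n\pi_k^\pm\delta_{k/n}\to y^{\gamma-1}dy.$$

Let $\phi\ge0$ be continuous on $[0,1]$ and zero beyond $1$. Put $\Phi(y)=\prod_{j=1}^r\phi(y_1+\dots+y_j)$. Expand the $r$-th power of $\xi_{n,I}^g(\phi)$ and order the indices. Use strictly increasing indices for a lower bound and weakly increasing ones for an upper bound. Then (8) shows that $\mathbb E[\xi^g_{n,I}(\phi)^r]$ lies between the two numbers
$$r!\int\Phi\ d\big(\lambda_n\otimes(\nu_n^\pm)^{\otimes(r-1)}\big).$$
Since $\Phi$ is bounded and a.e. continuous, both tend to
$$r!\,\kappa^q\int_{[0,1]^r}\Phi(y)\prod_{j=2}^ry_j^{\gamma-1}\,dy
=r!\,\Gamma(\gamma)^r\,\mathbb E\int_{0<v_1<\dots<v_r}\prod_{j=1}^r\phi(Y_{v_j})\,dv=\mathbb E[\eta_q(\phi)^r].$$
The first equality uses independent increments, (3) and (4).

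These moments are at most $r!\,C^r$, so they determine the law. Hence $\xi^g_{n,I}(\phi)\Rightarrow\eta_q(\phi)$ for every such $\phi$. This is equivalent to $\xi^g_{n,I}\Rightarrow\eta_q$ [12, Theorem 16.16].

Finally, (8) with $r=2$ bounds the left side of (7) by $2\lambda_n(s,t]\,\nu_n^+[0,t-s]$. Here $\lambda_n(s,t]\le C(t-s)$. The sums $\sum_{k\le m}\pi_k^+$ are regularly varying with index $\gamma$, so Potter's bound gives $\nu_n^+[0,t-s]\le C(t-s)^{\gamma/2}$. ∎

## 5. All tuples at once

**Proposition 5.** *Let $f$ be admissible on $A^p$. In the sense of finite-dimensional distributions, jointly in $|I|=p$ and $t\in[0,1]$,*
$$\xi^f_{n,I}[0,t]\Rightarrow\Gamma(\beta_p)\,\mu^p(f)\,\Lambda_I(t).$$
*Moreover, $\mathbb E\Lambda_I(t)^2<\infty$.*

*Proof.* Write $f=(f+c)-c$ on $A^p$, with $c>\sup|f|$. Normalizing the two terms gives $f=\theta_1g_1-\theta_2g_2$, where $g_1,g_2$ are as in Lemma 4 and $\theta_1-\theta_2=\mu^p(f)$. Let $\zeta_{n,i}=\xi_{n,\{i\}}^{1_A/\mu(A)}$ be the measure recording the visits of the $i$-th orbit to $A$.

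Fix $m\ge p$, and consider the finite family
$$\big(\zeta_{n,i},\ \xi^g_{n,I}\big),\qquad i\le m,\quad I\subset\{1,\dots,m\},\ |I|=p,\quad g\in\{g_1,g_2\}.$$
It is tight by Lemma 4. Let $(\zeta_i,\xi_I^g)$ be any subsequential limit in law. The $\zeta_i$ are independent copies of $\eta_1$, and each $\xi_I^g$ has the law of $\eta_p$.

We show that $\operatorname{supp}\xi_I^g\subset\operatorname{supp}\zeta_i$ for $i\in I$. At each time $1\le k\le n$, each of the other $p-1$ orbits is in $A$ with probability $\mu(A)/w_n$. So for continuous $\phi\ge0$, by (6),
$$\mathbb E\big[\xi^g_{n,I}(\phi)\mid U_{n,i}\big]\le\|g\|_\infty\,\mu(A)^p\,(b_n/w_n)^{p-1}\zeta_{n,i}(\phi)\le C\,\zeta_{n,i}(\phi).$$
Markov's inequality gives, for $\delta,\delta'>0$,
$$\mathbb P\big(\xi^g_{n,I}(\phi)>\delta,\ \zeta_{n,i}(\phi)<\delta'\big)\le C\delta'/\delta.$$
The two strict inequalities define an open set, so the bound passes to the limit. Let $\delta'\downarrow0$ and then $\delta\downarrow0$. We find that a.s. $\zeta_i(\phi)=0$ implies $\xi_I^g(\phi)=0$. Applying this to countably many $\phi$ whose positivity sets form a base of $[0,1]$ gives the inclusion.

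Lemma 2 now shows that a.s., for all these $I$, $g$ and all $t$,
$$\xi_I^g[0,t]=\Gamma(\beta_p)\,L_t\Big(\bigcap_{i\in I}\operatorname{supp}\zeta_i\Big).$$
The right side does not depend on $g$. Its joint law in $(I,t)$ is that of $\Gamma(\beta_p)\Lambda_I(t)$, whichever subsequence was chosen. The map $\xi\mapsto\xi[0,t]$ is continuous at atomless measures, so the convergence follows by linearity in $f$.

In particular, $\Gamma(\beta_p)\Lambda_I(t)$ has the law of $\eta_p[0,t]$, which has moments of all orders. ∎

## 6. Proof of the theorem

Symmetrization preserves admissibility and $\mu^p(f)$, so assume that $f$ is symmetric. We condition on $(\Gamma_i)$ until the last step. Thus $(\Gamma_i)$ is a fixed positive sequence with $\Gamma_i/i\to1$.

**The coefficients.** For large $n$, set
$$G_n(y)=\frac{\rho^\leftarrow(y/w_n)}{\rho^\leftarrow(1/w_n)},\qquad a_{n,i}=G_n(\Gamma_i),\qquad a_i=\Gamma_i^{-1/\alpha}.$$
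The function $\rho^\leftarrow$ is nonincreasing and regularly varying at $0$ with index $-1/\alpha$. Together with (6), this gives the stated index of $c_n$. It also gives $a_{n,i}\to a_i$ for each $i$.

The image of Lebesgue measure under $\rho^\leftarrow$ is $2\rho$ on $(0,\infty)$. Since $\rho$ is a Lévy measure, $\int_1^\infty\rho^\leftarrow(y)^2dy<\infty$. Let $m$ be so large that $\Gamma_i\ge i/2$ for $i>m$. By monotonicity and Karamata's theorem at $0$, which applies since $2/\alpha>1$,
$$\sum_{i>m}a_{n,i}^2\le2\int_{m/2}^\infty G_n(y)^2dy\ \xrightarrow[n\to\infty]{}\ 2\int_{m/2}^\infty y^{-2/\alpha}dy.$$
The last integral tends to $0$ as $m\to\infty$. Hence $(a_{n,i})_i\to(a_i)_i$ in $\ell^2$.

Write $a_{n,I}$, $a_I$ and $\varepsilon_I$ for the products over $i\in I$. Taking $p$-th tensor powers gives

$$\sum_{|I|=p}(a_{n,I}-a_I)^2\to0,\qquad\sum_{|I|=p}a_I^2<\infty. \tag{9}$$

**Existence.** The same integral comparison shows that $\sum_i\rho^\leftarrow(\Gamma_i/w)^2<\infty$ for every $w>0$. As $f$ is bounded, each $X_k$ exists. The process (2) exists by (9) and $\mathbb E\Lambda_I(t)^2<\infty$. Stationarity follows from (1), because $T$ maps normalized $\mu$ on $T^{-1}B$ to normalized $\mu$ on $B$.

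By (1) with $B=B_n$ and by (2), the two processes in the theorem are represented by
$$S_n(t)=p!\sum_{|I|=p}a_{n,I}\,\varepsilon_I\,\xi^f_{n,I}[0,t],\qquad S(t)=p!\,\Gamma(\beta_p)\mu^p(f)\sum_{|I|=p}a_I\,\varepsilon_I\,\Lambda_I(t).$$

The $\varepsilon_I$ are orthonormal. So if the $J_I$ are identically distributed, square integrable and jointly independent of the signs, then for every $(x_I)\in\ell^2$,

$$\mathbb E\Big(\sum_Ix_I\varepsilon_IJ_I\Big)^2=\Big(\sum_Ix_I^2\Big)\,\mathbb EJ_{\{1,\dots,p\}}^2. \tag{10}$$

Since $|f|\le C1_{A^p}$, the bound (7) also holds for $\xi^f_{n,I}$.

**Finite-dimensional distributions.** Restrict the sums defining $S_n$ and $S$ to $I\subset\{1,\dots,m\}$. The restricted sums converge by Proposition 5 and (9). By (10), (7) and Proposition 5, the discarded parts have second moments at most
$$C\sum_{\max I>m}a_{n,I}^2\qquad\text{and}\qquad C\sum_{\max I>m}a_I^2.$$
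By (9), these vanish as $n\to\infty$ and then $m\to\infty$. So the finite-dimensional distributions of $S_n$ converge to those of $S$ [7, Theorem 3.2].

**Tightness.** By (7), (9) and (10),
$$\mathbb E|S_n(t)-S_n(s)|^2\le C|t-s|^{1+\beta_p/2}$$
when $s$ and $t$ are multiples of $1/n$. The exponent lies in $(1,2)$. With a larger constant, the bound therefore holds for all $s,t$ for the linear interpolation $\widetilde S_n$ of $S_n$. Kolmogorov's criterion [12, Corollary 16.9] gives tightness in $C[0,1]$.

**Removing the conditioning.** For almost every $(\Gamma_i)$, we have shown that the conditional law of $\widetilde S_n$ converges weakly on $C[0,1]$. The limit has the conditional finite-dimensional distributions of $S$. Integrating over $(\Gamma_i)$ and using bounded convergence, $S$ has a continuous version and $\widetilde S_n\Rightarrow S$ in $C[0,1]$. The choice $f=1_{A^p}$ gives the continuous version of $Z_{\alpha,\beta,p}$.

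Finally, $\|S_n-\widetilde S_n\|_\infty$ is at most the modulus of continuity of $\widetilde S_n$ at scale $1/n$. This tends to $0$ in probability by tightness. Hence $S_n\Rightarrow S$ in the uniform metric. ∎
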